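\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Minimizers of the alphabet model]{Minimizers and phase separation in the alphabet model with any number of types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the reversible generalization of the ABC model with $k$ types of particles on a ring. Gabrielli and Roncari encoded its interaction in a tournament and analyzed the minimizers of the energy for $k\le5$ and equal densities. We classify the possible minimizers for every $k$ and all densities. A cyclic arrangement of clusters is a minimizer for some model with a given tournament if and only if it is non-crossing and every choice of one cluster of each type gives a Hamiltonian cycle. A minimizer therefore has at most $\lfloor 3(k-1)/2\rfloor$ clusters, and this bound is attained for every $k\ge3$. The number of minimizers can grow factorially in $k$. We also replace the known $k$-body representation of the energy by a $3$-body one, valid for all $k$. Finally, for arbitrary fixed rates, we determine the invariant measure on a ring of $N$ sites up to an error $O(1/N)$ in total variation. It concentrates near the minimizers with the largest number of clusters. In particular, whenever some minimizer splits a type into several clusters, typical configurations split a type too, and in random proportions.
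\end{abstract}

\maketitle

\section{Introduction}

In the ABC model, introduced in \cite{EKKM1,EKKM2}, particles of three types exchange positions on a ring with local asymmetric rates. At equal densities the dynamics is reversible with respect to a Gibbs measure with long range interactions. The minimizers of the energy consist of three pure clusters, and the invariant measure lives on small perturbations of them \cite[Section III]{EKKM2}. For three types, the minimizers on an interval are described in \cite{ACLMMS}, and the motion among the minimizers on the ring at low temperature is studied in \cite{M}.

Models with $k$ types, and the conditions under which they are reversible, appear in \cite{EKKM2,FF}. The work closest to ours is that of Gabrielli and Roncari \cite{GR}. They call \emph{alphabet model} the system with one particle of each type, attach a tournament to its rates, and observe that every minimizer is a Hamiltonian cycle of the tournament. For $N/k$ particles of each type they write the energy as a $k$-body interaction built from the energy of the alphabet model. Then they go through the list of tournaments with at most five vertices. The minimizer is unique for $k=3,4$, while for $k=5$ they find minimizers in which one type forms two clusters. This leaves open which Hamiltonian cycles really occur as minimizers, how far the splitting can go for larger $k$, and whether it can be seen in the invariant measure.

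We answer these questions for every $k$ and arbitrary densities. For any tournament we give a necessary and sufficient condition for an arrangement of clusters to be a minimizer of some reversible model with that tournament. Every Hamiltonian cycle satisfies it. The general arrangement is a tour of a cactus, that is, of a family of cycles glued together in a tree-like way, and this yields the sharp bound $\lfloor3(k-1)/2\rfloor$ on the number of clusters. For $k=5$ the criterion also corrects one of the cases in \cite{GR}.

We then keep the rates fixed and let the ring grow. We compute the asymptotics of the partition function and describe the invariant measure in total variation, extending the ABC computation of \cite{EKKM2} to all these models. The new difficulty is that the minimizers come in families with macroscopic free parameters. Configurations of bounded excess energy need not be close to a minimizer, and we need a quantitative form of the classification to control them.

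Some ingredients come from earlier work. The averaging identity \eqref{average} is the $k$-body formula of \cite{GR}, adapted to unequal densities. The description of an interface by an integer partition is that of \cite{EKKM2}. Covering the edges of a graph by cycles that wind once around a cyclic order is the idea behind the coherent orders of Bessy and Thomass\'e \cite{BT}. The minimizers of the alphabet model are the median orders of a weighted tournament \cite{CHW}, and bounds on their number in the unweighted case are given in \cite{CH}. The same quadratic energy is the action of a polygonal loop in symplectic geometry. There Haim-Kislev proved that equal velocities can be gathered into a single block in some optimal loop \cite{HK1}, and that an optimal loop can mix only velocities whose symplectic product vanishes \cite{HK2}. These are counterparts of the existence of a minimizer with one cluster per type and of the purity of the clusters.

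\smallskip
Section 2 collects the combinatorial notions and Section 3 defines the models. The results are stated in Section 4. Section 5 deals with the energy, Section 6 with the minimizers allowed by a given tournament, and Section 7 with the extremal bounds and an example. The invariant measure is studied in Section 8.

\section{Graph theoretical tools}

Throughout, $V=\{1,\dots,k\}$ with $k\ge3$. Its elements are called types or letters.

\subsection{Cyclic words}
A \emph{word} is a finite sequence of letters written around an oriented circle, considered up to rotation, in which every letter of $V$ occurs. We write $|w|$ for the length of a word $w$ and $m_i(w)$ for the number of occurrences of $i$. The letter $i$ is \emph{simple} if $m_i(w)=1$. A word whose letters are all simple is a \emph{cyclic order}. A \emph{transversal} of $w$ is a cyclic order obtained by keeping one occurrence of each letter. A \emph{pattern} is a word in which neighbouring letters are always different.

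Two distinct letters $i,j$ \emph{cross} in $w$ if they have four occurrences in the cyclic order $i,j,i,j$. The word is \emph{non-crossing} if no two letters cross. In that case, erasing all letters except $u$ and $v$ leaves $u\cdots u\,v\cdots v$. We denote by $I(u,v)$ the open arc of $w$ that goes from the last $u$ to the first $v$. It may be empty.

\begin{lemma}\label{simple}
In a non-crossing pattern, every open arc joining two distinct occurrences of a letter contains a simple letter. Moreover, replacing the selected occurrence of one letter by another occurrence always changes a transversal.
\end{lemma}

\begin{proof}
Among the subarcs of the given arc that join two occurrences of a letter, take a shortest one. It is not empty, and the letters inside it are different from each other and from the letter $i$ at its ends. None of them occurs outside it, since it would cross $i$. Hence they are simple. For the second claim, take simple letters $s,s'$ on the two arcs between the two occurrences of the letter $u$ that is moved. The two choices give opposite orientations to the triple $u,s,s'$.
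\end{proof}

\subsection{Tournaments and flows}
A \emph{tournament} $T=(V,E)$ contains exactly one of the edges $(i,j)$ and $(j,i)$ for each pair $i\ne j$. A cyclic order is a \emph{Hamiltonian cycle} of $T$ if there is an edge from each letter to the next. A \emph{flow} is a map $F:E\to[0,\infty)$. It is \emph{divergence free} if the incoming and outgoing sums agree at each vertex. An example is the indicator $\mathbf 1_C$ of the edges of an oriented cycle $C$.

Write a cyclic order as $\xi=(i_1,\dots,i_k)$ and let $B_F(\xi)$ be the sum of $F$ over the backward edges, those of the form $(i_b,i_a)$ with $a<b$. Moving $i_1$ to the end changes this sum by the divergence at $i_1$. So for a divergence free flow $B_F(\xi)$ does not depend on the starting point. An oriented cycle $C$ has at least one backward edge. It has exactly one if and only if its vertices appear in $\xi$ in the same cyclic order as in $C$, in which case we say that $\xi$ \emph{respects} $C$. Thus
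\begin{equation}\label{wind}
B_{\mathbf 1_C}(\xi)\ge1,\qquad\text{with equality if and only if $\xi$ respects $C$.}
\end{equation}

\section{The models}

\subsection{The $k$-types case}
Fix integers $n_i\ge1$ with sum $N$ and put $r_i=n_i/N$. A configuration is a map $\eta:\mathbb Z_N\to V$ that takes the value $i$ at exactly $n_i$ sites. A particle of type $i$ at $x$ and a particle of type $j$ at $x+1$ are exchanged at rate $c(i,j)>0$, and the new configuration is called $\eta^{x,x+1}$. Set
\[
Q(i,j)=\log\frac{c(j,i)}{c(i,j)}.
\]
This antisymmetric function is $-\gamma$ in the notation of \cite{GR}. As in \cite[Section 7]{GR}, we assume that $Q(i,j)\ne0$ for $i\ne j$. The \emph{tournament of the model} has an edge $(i,j)$ when $Q(i,j)>0$.

The dynamics is reversible if and only if
\begin{equation}\label{rev}
\sum_j r_jQ(i,j)=0\qquad\text{for all }i\in V,
\end{equation}
see \cite{EKKM2} and \cite[Section 5]{GR}. We always assume \eqref{rev}. The invariant measure is then $\mu_N=e^{-H_N}/Z_N$, where
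\begin{equation}\label{ham}
H_N(\eta)=-\frac12\sum_{1\le x<y\le N}Q(\eta(x),\eta(y)).
\end{equation}
Indeed \eqref{rev} makes \eqref{ham} translation invariant, and so for every $x$ we have the detailed balance relation
\begin{equation}\label{db}
H_N(\eta^{x,x+1})-H_N(\eta)=Q(\eta(x),\eta(x+1)).
\end{equation}

A \emph{cluster} is a maximal arc occupied by a single type, and an \emph{interface} is a bond between two clusters. Replacing each cluster by one letter gives the \emph{pattern of $\eta$}.

\subsection{The alphabet model}
For a cyclic order $\xi=(i_1,\dots,i_k)$ define
\begin{equation}\label{h}
h(\xi)=-\frac12\sum_{a<b}r_{i_a}r_{i_b}Q(i_a,i_b)=B_F(\xi)-\frac12\sum_{e\in E}F(e),
\end{equation}
where $F(i,j)=r_ir_jQ(i,j)$ on the edges of the tournament. Condition \eqref{rev} says that $F$ is divergence free. Conversely, for any given densities, every strictly positive divergence free flow on a tournament comes from a reversible model. The function $h$ is the energy of an alphabet model, that is, of a model with one particle of each type. We put $h_*=\min h$ and
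\[
\mathcal W=\{\text{patterns all of whose transversals minimize }h\}.
\]
This set depends only on $Q$ and on the densities $r$.

\section{Summary of the main results}

The four subsections below correspond to Sections 5 to 8, where the proofs are given.

\subsection{The energy}
Let $\Gamma(i,j,l)=Q(i,j)+Q(j,l)+Q(l,i)$.

\begin{theorem}\label{thm:energy}
For every reversible model,
\begin{equation}\label{three}
H_N(\eta)=-\frac1{2N}\sum_{1\le x<y<z\le N}\Gamma(\eta(x),\eta(y),\eta(z)).
\end{equation}
The minimum of $H_N$ is $N^2h_*$, and $\eta$ is a minimizer if and only if its pattern belongs to $\mathcal W$. The number of minimizers with pattern $w\in\mathcal W$ is
\begin{equation}\label{count}
N\prod_{i\in V}\binom{n_i-1}{m_i(w)-1}.
\end{equation}
\end{theorem}

Each term of \eqref{three} depends only on the types and the cyclic order of three particles. The representation with this property in \cite{GR} uses $k$ particles and equal densities. Three is the smallest possible number, because two particles have only one cyclic order.

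\subsection{The graph of the interaction}
Our main theorem identifies the minimizers that a tournament allows.

\begin{theorem}\label{thm:main}
Fix a tournament $T=(V,E)$, positive densities $r$ and a pattern $w$. The following are equivalent.
\begin{itemize}
\item[(a)] We have $w\in\mathcal W$ for some reversible model with tournament $T$ and densities $r$.
\item[(b)] The pattern $w$ is non-crossing and all its transversals are Hamiltonian cycles of $T$.
\item[(c)] The pattern $w$ is non-crossing and $I(v,u)$ contains a simple letter for every $(u,v)\in E$.
\item[(d)] For some reversible model with tournament $T$ and densities $r$, the set $\mathcal W$ consists exactly of $w$ and the patterns obtained from $w$ by erasing occurrences of letters.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Fix a strongly connected tournament $T$ and the numbers $n_i$, and consider all the reversible models with these data.
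\begin{itemize}
\item[(i)] Every Hamiltonian cycle of $T$ gives the only minimizer, up to translations, of one of these models.
\item[(ii)] All these models have a unique minimizer up to translations if and only if $T$ has exactly one Hamiltonian cycle.
\item[(iii)] Suppose $n_i\ge2$ for all $i$. One of these models has a minimizer with more than $k$ clusters if and only if $T$ has two distinct Hamiltonian cycles that agree after one letter is erased.
\end{itemize}
\end{corollary}

\subsection{Minimizers}
When the tournament is free to vary, the classification takes the following form.

\begin{theorem}\label{thm:cactus}
Fix positive densities. A pattern belongs to $\mathcal W$ for some reversible model if and only if it is non-crossing and no two letters are neighbours in both orders. The largest length of such a pattern is $\lfloor3(k-1)/2\rfloor$.
\end{theorem}

For a given model we can therefore define
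\[
\ell=\max_{w\in\mathcal W}|w|,\qquad \mathcal W_*=\{w\in\mathcal W:|w|=\ell\},\qquad d=\ell-k+1 .
\]
By \eqref{count}, at fixed densities the number of minimizers is a polynomial in $N$ of degree $d$. We have $1\le d\le\lfloor(k-1)/2\rfloor$, and the upper bound is attained. The growth in $k$ can be much faster.

\begin{theorem}\label{thm:many}
For every $k\ge3$ there is a reversible alphabet model on $k$ sites whose number of minimizers, up to translations, is $(k-2)!!$ if $k$ is odd and $(k-2)!!/2$ if $k$ is even.
\end{theorem}

There are $(k-1)!$ cyclic orders, so the largest ground state entropy of an alphabet model lies between $\frac12k\log k-O(k)$ and $k\log k$. We do not determine the optimal constant.

\subsection{The invariant measure}
Now fix the rates and rational densities, and let $N\to\infty$ through the values for which all $r_iN$ are integers. Write $|\lambda|$ for the sum of the parts of an integer partition $\lambda$, possibly empty. For $\alpha>0$ let
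\[
P(\alpha)=\sum_\lambda e^{-\alpha|\lambda|}=\prod_{m\ge1}\frac1{1-e^{-\alpha m}} .
\]
A partition $\lambda_1\ge\lambda_2\ge\cdots$ \emph{acts} on an interface $\cdots iii\,jjj\cdots$ by moving the first $j$ backwards through $\lambda_1$ particles of type $i$, the second $j$ through $\lambda_2$ of them, and so on. For $w=(w_1,\dots,w_\ell)\in\mathcal W_*$ put $Q_a=Q(w_a,w_{a+1})$, with indices modulo $\ell$. These numbers are positive by Theorem \ref{thm:main}(b). Define
\[
A(w)=\prod_{i\in V}\frac{r_i^{\,m_i(w)-1}}{(m_i(w)-1)!}\ \prod_{a=1}^{\ell}P(Q_a).
\]
Let $\nu_N$ be the law of the configuration sampled as follows.
\begin{enumerate}
\item Choose $w\in\mathcal W_*$ with probability proportional to $A(w)$.
\item Choose $\zeta$ uniformly among the configurations with pattern $w$.
\item Choose independent partitions $\lambda^1,\dots,\lambda^\ell$ with laws $e^{-Q_a|\lambda|}/P(Q_a)$, and let $\lambda^a$ act on the $a$-th interface of $\zeta$. If some cluster of $\zeta$ has at most $2\sum_a|\lambda^a|$ sites, leave $\zeta$ unchanged instead.
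\end{enumerate}

\begin{theorem}\label{thm:gibbs}
For every reversible model,
\[
Z_N=e^{-N^2h_*}N^{d}\Big(\sum_{w\in\mathcal W_*}A(w)+O(1/N)\Big),\qquad \|\mu_N-\nu_N\|_{TV}=O(1/N).
\]
The implicit constants depend only on $Q$ and $r$.
\end{theorem}

No low temperature assumption is made. The theorem implies that the empirical densities converge in law to a random profile of $\ell$ pure arcs. Its pattern is chosen as in step (1) and its position on the circle is uniform. The mass $r_i$ is shared among the $m_i(w)$ arcs of type $i$ according to the uniform law on the simplex, independently for different types. If $\ell>k$, the profiles with one arc per type have probability zero in the limit, although some of them minimize the energy. By Theorem \ref{thm:main}(d), each pattern allowed by a tournament is the only typical pattern of some model with that tournament. For the ABC model with asymmetry $q<1$ we recover the formula $e^{N^2h_*}Z_N\sim N\prod_{m}(1-q^m)^{-3}$ of \cite{EKKM2}.

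\section{The energy}

\subsection{The three body representation}
Abbreviate $Q_{xy}=Q(\eta(x),\eta(y))$. In the sum in \eqref{three}, the term $Q_{xy}$ with $x<y$ has a plus sign when the third site lies outside $[x,y]$ and a minus sign when it lies inside. Its total coefficient is $N-2(y-x)$. By antisymmetry and \eqref{rev},
\[
\sum_{x<y}(y-x)Q_{xy}=\sum_{y}y\sum_xQ_{xy}=\sum_yy\sum_in_iQ(i,\eta(y))=0 .
\]
Hence the sum in \eqref{three} equals $N\sum_{x<y}Q_{xy}$, and \eqref{three} follows.

\subsection{Transversals and crossings}
Given $\eta$, select one particle of each type, uniformly and independently, and let $\xi$ be the resulting random transversal. A given pair of particles of types $i\neq j$ is selected with probability $1/(N^2r_ir_j)$. Comparing \eqref{ham} with \eqref{h} we get
\begin{equation}\label{average}
H_N(\eta)=N^2\,\mathbb E\,h(\xi).
\end{equation}
Thus $H_N(\eta)\ge N^2h_*$, with equality exactly when the pattern of $\eta$ is in $\mathcal W$. Equality holds when the types form single clusters arranged as in a minimizer of $h$.

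\begin{lemma}\label{cross}
Suppose that a word has occurrences $x,x'$ of $i$ and $y,y'$ of $j\neq i$ in the cyclic order $x,y,x',y'$. Fix one occurrence of every other letter. Then at least one of the four transversals obtained by adding $x$ or $x'$ and $y$ or $y'$ does not minimize $h$.
\end{lemma}

\begin{proof}
Cut the word just before $x$, and use the first expression in \eqref{h} to compute, with an obvious notation,
\[
h(x,y)-h(x,y')-h(x',y)+h(x',y').
\]
The term of any pair of letters other than $\{i,j\}$ depends on at most one of the two choices, so it cancels. The letter $i$ precedes $j$ in all cases except $(x',y)$. The expression is therefore $-r_ir_jQ(i,j)\ne0$, and the four values cannot all equal $h_*$.
\end{proof}

So every $w\in\mathcal W$ is non-crossing, and by Lemma \ref{simple} it has a simple letter. A configuration with pattern $w$ corresponds uniquely to the first site of the cluster of that letter together with, for each $i$, a composition of $n_i$ into $m_i(w)$ positive parts. This gives \eqref{count} and completes the proof of Theorem \ref{thm:energy}.

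\section{The graph of the interaction}

We prove Theorem \ref{thm:main}. It is clear that (d) implies (a).

\subsection{The necessary conditions}
Assume (a). We have just seen that $w$ is non-crossing. Exchanging two neighbours $i,j$ in a cyclic order changes $h$ by $r_ir_jQ(i,j)$. Hence, as observed in \cite{GR}, every minimizer of $h$ is a Hamiltonian cycle. This proves (b).

Assume (b), and suppose that $I(v,u)$ contains no simple letter. By Lemma \ref{simple} no letter occurs twice in this arc, so each of its letters also occurs outside it. Select the two ends of the arc, and an occurrence outside the arc of every other letter. In this transversal $v$ is followed by $u$. Hence $(v,u)\in E$ and $(u,v)\notin E$. This proves (c).

\subsection{Construction of the rates}
Assume (c). We use repeatedly the following property.
\begin{itemize}
\item[$(*)$] If an open arc of $w$ goes from an occurrence of $u$ to an occurrence of $v\ne u$ and contains no simple letter, then $(u,v)\in E$.
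\end{itemize}
Indeed such an arc contains $I(u,v)$, so (c) excludes the edge $(v,u)$.

For $(u,v)\in E$, let $s_1,\dots,s_p$ be the simple letters of $I(v,u)$ in their order. We have $p\ge1$ by (c). By $(*)$,
\[
C_{uv}=(u,v,s_1,\dots,s_p)
\]
is an oriented cycle of $T$. The flow
\[
F=\sum_{(u,v)\in E}\mathbf 1_{C_{uv}}
\]
is divergence free and strictly positive, so it defines a reversible model with tournament $T$ and densities $r$. The restriction of $w$ to the letters of $C_{uv}$ is $u\cdots u\,v\cdots v\,s_1\cdots s_p$. Therefore every transversal of $w$ respects every $C_{uv}$. By \eqref{wind} and \eqref{h}, the minimizers of $h$ are exactly the cyclic orders that respect all these cycles.

\subsection{The minimizers of $h$}
Let $\xi$ respect all the $C_{uv}$. We show that it is a transversal of $w$.

Let $z_1,\dots,z_q$ be the simple letters of $w$ in their cyclic order. By (c), for any two letters there is a simple letter different from both, so $q\ge3$. By $(*)$ we have $(z_1,z_2)\in E$, and $C_{z_1z_2}=(z_1,\dots,z_q)$. Hence these letters have the same cyclic order in $\xi$ as in $w$. They cut both words into $q$ open arcs $(z_a,z_{a+1})$, which we call \emph{sectors}. By Lemma \ref{simple}, no letter occurs twice in a sector of $w$.

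Let $u$ be a letter that is not simple and does not occur in the sector $(z_a,z_{a+1})$ of $w$. This sector lies between two consecutive occurrences of $u$. Let $s_1,\dots,s_p$ be the simple letters between them, so that $z_a,z_{a+1}$ are consecutive terms of this list. By $(*)$ we have $(u,s_1)\in E$, and $C_{us_1}=(u,s_1,\dots,s_p)$. Since $\xi$ respects this cycle, $u$ is not in the sector $(z_a,z_{a+1})$ of $\xi$. Thus every letter in a sector of $\xi$ occurs in the corresponding sector of $w$.

Finally, let $u,v$ lie in the same sector of $\xi$, with $u$ before $v$ in the corresponding sector of $w$. Then $(u,v)\in E$ by $(*)$. The third vertex of $C_{uv}$ is simple, hence outside the sector. As $\xi$ respects $C_{uv}$, the letter $u$ precedes $v$ in the sector of $\xi$ too. So $\xi$ is a transversal of $w$.

\subsection{The set $\mathcal W$}
We now know that $\mathcal W$ consists of the patterns $w'$ whose transversals are all transversals of $w$. It contains $w$ and the patterns obtained from it by erasures. We show that it contains nothing else.

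Let $w'\in\mathcal W$, so that $w'$ is non-crossing. Suppose that some $z_a$ occurs twice in $w'$. By Lemma \ref{simple} there are two distinct transversals of $w'$, hence of $w$, which differ only in the position of $z_a$. In both, $z_a$ lies between $z_{a-1}$ and $z_{a+1}$. So some letter $u$ is in the sector $(z_{a-1},z_a)$ in one of them and in the sector $(z_a,z_{a+1})$ in the other. Then $u$ occurs in both these sectors of $w$, and $(*)$ gives both $(u,z_a)\in E$ and $(z_a,u)\in E$. This is impossible.

Hence $z_1,\dots,z_q$ are simple in $w'$, and they cut it into sectors corresponding to those of $w$. Any two occurrences of distinct letters of $w'$ can be selected in a transversal. It follows that the letters of a sector of $w'$ occur in the corresponding sector of $w$, and in the same order. No letter is repeated in a sector of $w'$, since the repetition would enclose a different letter and both orders would occur. So $w'$ is obtained from $w$ by erasures. This proves (d) and Theorem \ref{thm:main}.

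\subsection{Proof of Corollary \ref{cor}}
A Hamiltonian cycle satisfies (b), and then (d) gives (i).

For (ii), recall that a strongly connected tournament has a Hamiltonian cycle \cite{C}. If it has only one, all the transversals of a pattern in $\mathcal W$ are equal to it. By Lemma \ref{simple} the pattern is the cycle itself. If it has two, take the functions $Q_0$ and $Q_1$ given for them by (i). For $s\in[0,1]$ the function $(1-s)Q_0+sQ_1$ satisfies \eqref{rev} and has tournament $T$. For each cyclic order, the set of $s$ for which it minimizes $h$ is closed. These finitely many sets cover $[0,1]$ and at least two are non-empty. By connectedness two of them meet, which gives a model with two minimizers that are not translates.

For (iii), a pattern in $\mathcal W$ with a repeated letter gives two such cycles by Lemma \ref{simple}. Conversely, let two distinct Hamiltonian cycles agree after erasing $u$, and insert $u$ in both of its positions. The resulting pattern has only one repeated letter, so it is non-crossing, and it satisfies (b).

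\section{Minimizers}

\subsection{The number of clusters}
We prove Theorem \ref{thm:cactus}. Call a pattern a \emph{cactus pattern} if it is non-crossing and no two letters are neighbours in both orders. Two neighbours in a pattern remain neighbours in a suitable transversal. So by Theorem \ref{thm:main}(b) every element of $\mathcal W$ is a cactus pattern.

Conversely, let $w$ be a cactus pattern. We claim that for all $u\ne v$ at least one of $I(u,v)$ and $I(v,u)$ contains a simple letter. If not, take a counterexample for which the total length of the two arcs is minimal. They are not both empty, so we may assume that a letter $j$ occurs in $I(u,v)$. It is not simple, and by Lemma \ref{simple} it occurs only once in this arc. Since $j$ crosses neither $u$ nor $v$, it must also occur in $I(v,u)$. Then $I(u,j)$ and $I(j,u)$ are proper subarcs of $I(u,v)$ and $I(v,u)$, against minimality. The claim allows us to orient each pair of letters so that (c) holds, and Theorem \ref{thm:main} provides the model.

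We prove $|w|\le3(k-1)/2$ by induction on the number of letters. Note that a pattern with two letters is never a cactus pattern. If no letter is repeated, then $|w|=k\le3(k-1)/2$ because $k\ge3$. Otherwise write $w=iXiY$, where the strings $X$ and $Y$ are not empty. The cyclic words $iX$ and $iY$ are cactus patterns on their own sets of letters, because their pairs of neighbours are pairs of neighbours in $w$. Since $w$ is non-crossing they share only the letter $i$. Their numbers of letters thus satisfy $k_1+k_2=k+1$ and $3\le k_1,k_2<k$. Hence
\[
|w|\le\tfrac32(k_1-1)+\tfrac32(k_2-1)=\tfrac32(k-1).
\]
Iterating this decomposition exhibits $w$ as a tour of $|w|-k+1$ cycles of length at least three, glued at vertices in a tree-like way. This explains the name.

For $k=2m+1$ the bound is attained by the cactus pattern
\[
1\,a_1b_1\,1\,a_2b_2\cdots1\,a_mb_m ,
\]
where $a_1,b_1,\dots,a_m,b_m$ are the other letters. For $k=2m+2$ we append the remaining letter and get the length $3m+1=\lfloor3(k-1)/2\rfloor$.

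\subsection{The number of minimizers}
We prove Theorem \ref{thm:many}. For $k=3,4$ there are models with one minimizer, by Corollary \ref{cor}(i). Let $F$ be a strictly positive divergence free flow on a tournament with $k$ vertices. Add two vertices $a,b$, the edge $(a,b)$, and the edges $(b,v)$ and $(v,a)$ for all $v\in V$. On the new tournament the flow
\[
F'=F+\sum_{v\in V}\mathbf 1_{(a,b,v)}
\]
is strictly positive and divergence free. By \eqref{wind}, $B_{F'}(\xi)\ge\min B_F+k$. Equality holds if and only if the restriction of $\xi$ to $V$ minimizes $B_F$ and $\xi$ respects every triangle $(a,b,v)$. The last condition means that $b$ immediately follows $a$. The new minimizers are therefore obtained by inserting the pair $ab$ in any of the $k$ gaps of any old minimizer. Passing from $k$ to $k+2$ multiplies their number by $k$, and the theorem follows.

\subsection{The $k=5$ case}
The tournament in Figure 8 of \cite{GR} has the edges
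\[
(1,3),\ (4,5),\ (5,1),\qquad(2,1),\ (3,2),\ (5,2),\ (1,4),\ (2,4),\ (3,4),\ (3,5),
\]
and two Hamiltonian cycles, $13245$ and $13452$. It is stated in \cite[Section 8.6]{GR} that the second is never a minimizer. The argument there treats $(2,5)$ as an edge, whereas the edge is $(5,2)$. By Corollary \ref{cor} each of the two cycles can be the minimizer, and type $2$ can split.

For an explicit model take equal densities, $Q=3\alpha$ on the first three edges and $Q=\alpha>0$ on the other seven. Then \eqref{rev} holds, and $h(13452)-h(13245)$ is proportional to $Q(2,4)+Q(2,5)=0$. The two cycles agree after erasing the letter $2$, and no other letter has this property. As patterns in $\mathcal W$ have length at most $6$, we get $\mathcal W=\{13245,\,13452,\,132452\}$. Theorem \ref{thm:gibbs} gives
\[
e^{N^2h_*}Z_N=\tfrac15N^2P(\alpha)^4P(3\alpha)^2+O(N).
\]
A typical configuration has six macroscopic clusters. The fraction of type $2$ lying between types $3$ and $4$ is asymptotically uniform on $[0,1]$.

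\section{The invariant measure}

We prove Theorem \ref{thm:gibbs}. The letter $C$ denotes constants that depend only on $Q$ and $r$. Let $D(\eta)=H_N(\eta)-N^2h_*$ be the excess energy, and call $t=\lfloor D(\eta)\rfloor+1$ the \emph{level} of $\eta$. Let $\delta$ be the smallest positive value of $h-h_*$. Let $p(\eta)$ be the probability that the random transversal of $\eta$ does not minimize $h$. By \eqref{average}, at level $t$,
\begin{equation}\label{markov}
p(\eta)<\frac{t}{\delta N^2}.
\end{equation}

\subsection{Configurations of low energy}

\begin{lemma}\label{few}
A configuration of level $t$ has at most $K_t:=k^2\lceil\sqrt{1+4t/\delta}\,\rceil$ clusters.
\end{lemma}

\begin{proof}
Fix $i\ne j$, erase the other types, and let $2m$ be the number of clusters of the remaining word. Choose particles $x,x'$ of type $i$ and $y,y'$ of type $j$, uniformly and independently. Let $\pi$ be the probability that they are distinct and their types alternate around the ring.

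Choose also a uniform particle of every other type. Each of the four transversals of Lemma \ref{cross} has the law of the random transversal of $\eta$. The lemma therefore gives $\pi\le4p(\eta)$.

For a lower bound, fix $x$ and $y$. In the two-letter word there are $2a$ clusters strictly between those of $x$ and $y$ on one side and $2b$ on the other, with $a+b=m-1$. On the first side their types read $ji\cdots ji$. There are $a(a+1)/2$ ways to choose on this side a cluster for $y'$ and a later one for $x'$, and each gives an alternation. In the same way the other side gives $b(b+1)/2$ choices. The sum of these numbers is at least $(m^2-1)/4$. Hence $\pi\ge(m^2-1)/(4n_in_j)\ge(m^2-1)/N^2$.

By \eqref{markov} we get $m^2\le1+4t/\delta$. There are at most $2m$ interfaces of $\eta$ between the types $i$ and $j$, and we conclude by summing over the pairs of types.
\end{proof}

Put $L_t=\lceil tK_t^{k-2}/\delta\rceil$. A cluster of a configuration of level $t$ is \emph{large} if it has more than $L_t$ sites, and \emph{small} otherwise. The level $t$ is \emph{low} if $K_tL_t<\min_in_i$.

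\begin{lemma}\label{large}
Let $\eta$ have a low level. The types of its large clusters, read around the ring, form a pattern in $\mathcal W$. If there are $\ell$ large clusters, then every small cluster has the type of one of the two consecutive large clusters that enclose it.
\end{lemma}

\begin{proof}
Let $b_i$ be a largest cluster of type $i$. It has at least $n_i/K_t>L_t$ sites, so it is large. For a choice $c=(c_1,\dots,c_k)$ of one cluster of each type, let $f(c)$ be the value of $h-h_*$ on the corresponding transversal. We claim that
\begin{equation}\label{claim}
f(c)=0\qquad\text{if at most one of the $c_i$ is small.}
\end{equation}
Let $b^i$ be obtained from $b=(b_1,\dots,b_k)$ by replacing $b_i$ with $c_i$, and let $b^{ij}$ be obtained by making two such replacements. Each of $b$, $b^i$, $b^{ij}$ consists of $k-2$ clusters of $b$, another large cluster, and one more cluster. The random transversal selects these clusters with probability at least
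\[
K_t^{-(k-2)}\,\frac{L_t}{N}\,\frac1N\ \ge\ \frac t{\delta N^2}.
\]
By \eqref{markov}, $f$ vanishes at $b$, $b^i$ and $b^{ij}$. Cut the ring at an interface. By \eqref{h}, $f$ is a sum of functions of two coordinates, and every such function satisfies
\[
f(c)=f(b)+\sum_i\big[f(b^i)-f(b)\big]+\sum_{i<j}\big[f(b^{ij})-f(b^i)-f(b^j)+f(b)\big].
\]
This proves \eqref{claim}.

Suppose that two consecutive large clusters have the same type $i$. They enclose a small cluster of some type $j\ne i$, while $b_j$ lies on the other arc between them. Lemma \ref{cross}, applied to these four clusters and to large clusters of the other types, contradicts \eqref{claim}. So the large clusters form a pattern, which is in $\mathcal W$ by \eqref{claim}.

If a small cluster differs in type from both the large clusters that enclose it, adding it gives a longer pattern. This is again in $\mathcal W$ by \eqref{claim}, which is impossible when there are already $\ell$ large clusters.
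\end{proof}

Let $\Omega_*$ be the set of configurations of low level with exactly $\ell$ large clusters.

\begin{lemma}\label{rest}
We have $\sum_{\eta\notin\Omega_*}e^{-D(\eta)}\le CN^{d-1}$.
\end{lemma}

\begin{proof}
We show that the number of configurations of level $t$ outside $\Omega_*$ is at most
\begin{equation}\label{entropy}
N^{d-1}\exp\big(C\sqrt t\,\log(2t)\big).
\end{equation}
Each has weight at most $e^{1-t}$, so the lemma follows by summing over $t$. Recall that $K_t\le C\sqrt t$ and that $L_t$ grows polynomially.

If $t$ is not low, then $N\le CK_tL_t$. A configuration is determined by the first sites and the types of its clusters. By Lemma \ref{few} there are at most $(kN)^{K_t+1}$ possibilities, and \eqref{entropy} holds because $d\ge1$.

If $t$ is low, by Lemma \ref{large} there are at most $\ell-1$ large clusters, and at least one of each type. Specify the position of one interface, in at most $N$ ways. Starting from it, list the type of each cluster together with its size if it is small, or a mark if it is large. There are at most $(k(L_t+1))^{K_t+1}$ such lists. It remains to give the sizes of the large clusters. One size for each type is determined by $n_i$, so there are at most $N^{\ell-1-k}=N^{d-2}$ choices. This gives \eqref{entropy}.
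\end{proof}

\subsection{The interfaces}
Let $\Theta$ be the set of all $\theta=(\zeta,\lambda^1,\dots,\lambda^\ell)$, where $\zeta$ is a configuration with pattern in $\mathcal W_*$ and the $\lambda^a$ are arbitrary partitions attached to its interfaces. Put $D(\theta)=\sum_aQ_a|\lambda^a|$, call $\lfloor D(\theta)\rfloor+1$ the level of $\theta$, and give $\theta$ the weight $e^{-D(\theta)}$. By \eqref{count}, the elements with a given pattern $w$ have total weight
\begin{equation}\label{mass}
N\prod_i\binom{n_i-1}{m_i(w)-1}\prod_{a}P(Q_a)=N^d\big(A(w)+O(1/N)\big).
\end{equation}

We define a map $\Psi:\Omega_*\to\Theta$. Let $\eta\in\Omega_*$. By Lemma \ref{large}, two consecutive large clusters, of types $i$ and $j$, are separated by a string in the letters $i,j$ only. Sort each such string by putting the letters $i$ first. The result is a minimizer $\zeta$ with pattern in $\mathcal W_*$. For each $j$ in the $a$-th string, count the letters $i$ that follow it in the string. These numbers form a partition $\lambda^a$, whose action undoes the sorting by $|\lambda^a|$ exchanges $ij\to ji$. Set $\Psi(\eta)=(\zeta,\lambda^1,\dots,\lambda^\ell)$. This map is injective, and $D(\Psi(\eta))=D(\eta)$ by \eqref{db}.

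Let $Q_{\min}$ be the minimum of $Q$ over the edges, and put $R_t=K_tL_t+2t/Q_{\min}$. Call $\theta$ of level $t$ \emph{good} if every cluster of $\zeta$ has more than $R_t$ sites. In that case $t$ is low and $\sum_a|\lambda^a|<t/Q_{\min}$. The action of $\lambda^a$ involves at most $|\lambda^a|$ sites on each side of its interface. So the partitions act on disjoint arcs, and every cluster of $\zeta$ keeps an untouched arc of more than $L_t$ sites. The resulting configuration $\eta$ has level $t$ and at least $\ell$ large clusters. By Lemma \ref{large} it has exactly $\ell$, so $\eta\in\Omega_*$ and $\Psi(\eta)=\theta$. Thus every good $\theta$ is in the image of $\Psi$, and its preimage is the configuration produced by step (3) of the definition of $\nu_N$.

It remains to bound the weight of the elements that are not good. Fix $w$ and the partitions, and hence $t$. The number of $\zeta$ in which a given cluster, of type $i$, has at most $R_t$ sites is at most $CR_tN^{d-1}$. Indeed, if $m_i(w)\ge2$, the size of this cluster can be taken as one of the $d$ free parameters counted in \eqref{count}. If $m_i(w)=1$, such a $\zeta$ exists only when $r_iN\le R_t$, and then \eqref{count} is at most $CN^d\le CR_tN^{d-1}$. Now $R_t$ grows polynomially in $t$, and $P(\alpha)$ is finite for every $\alpha>0$. So the sum of $R_te^{-D(\theta)}$ over all choices of the partitions is finite, and
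\begin{equation}\label{bad}
\sum_{\theta\text{ not good}}e^{-D(\theta)}\le CN^{d-1}.
\end{equation}

We have obtained a weight preserving bijection between the good elements of $\Theta$ and a set of configurations. By Lemma \ref{rest}, \eqref{bad} and the injectivity of $\Psi$, the complements of these two sets have weight $O(N^{d-1})$. Together with \eqref{mass} this gives the asymptotics of $e^{N^2h_*}Z_N=\sum_\eta e^{-D(\eta)}$. It also shows that $\mu_N$ is within $O(1/N)$ in total variation of the law obtained by sampling $\theta$ proportionally to its weight and letting the partitions act as in step (3). That law differs from $\nu_N$ only in the probabilities of the patterns, and by \eqref{mass} these differ by $O(1/N)$. Theorem \ref{thm:gibbs} is proved.

\end{document}
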